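\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sP}{\mathsf P}
\newcommand{\I}{\mathscr I_\epsilon}
\newcommand{\J}{\mathscr J}
\newcommand{\K}{\mathscr K}
\newcommand{\mf}{\mathfrak}

\title[$\Gamma$-expansion with degenerate critical points]
{Full $\Gamma$-expansion for the level-two rate functionals of
one-dimensional periodic diffusions with degenerate critical points}
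\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\I$ be the level-two large deviations rate functional of the diffusion
$dX=b(X)\,dt+\sqrt{2\e\,a(X)}\,dW$ on the circle. Landim and Maura obtained
a full $\Gamma$-expansion of $\I$ for $C^2$ coefficients when all zeros of
$b$ are simple. We remove the non-degeneracy assumption. The expansion
exists, with explicit terms, for every real-analytic drift. For continuous
coefficients definable in an o-minimal structure, it exists if and only if
$b$ has finitely many zeros or vanishes identically. Degenerate zeros create
new time-scales, and the last term need not come from a Markov chain. For an
arbitrary continuous drift taking both signs, we give a necessary and
sufficient condition for an expansion to exist along a subsequence. The
expansion can fail for a $C^\infty$ drift with four zeros.
\end{abstract}

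\maketitle

\section{Introduction}

The level-two rate functional of a Markov process gives the cost of
occupying the state space, over a long period, in prescribed proportions
\cite{DV1}. At small temperature these costs have several orders of
magnitude. A full $\Gamma$-expansion lists all of them, with the
corresponding limiting functionals. Di Ges\`u and Mariani \cite{DGM} found
such an expansion for reversible diffusions in a generic Morse potential.
Genericity was dropped in \cite{LLM}, and finite-state chains were treated
in \cite{BGL,L}.

Landim and Maura \cite{LM} obtained the expansion for the non-reversible
diffusion
\begin{equation}\label{sde}
dX_\e(t)=b(X_\e(t))\,dt+\sqrt{2\e\,a(X_\e(t))}\,dW_t
\end{equation}
on the circle, when $a,b$ are of class $C^2$ and the zeros of $b$ are
simple. Kim and Seo \cite{KS} then showed, in any dimension, how to derive
an expansion from a complete metastable hierarchy. All these expansions for
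diffusions require hyperbolic equilibria.

For degenerate zeros, the closest result is due to Koresski \cite{Ko}. He
identified the $\Gamma$-limit at the time-scale $1$ for $C^2$ drifts which
take both signs and have finitely many zeros. That limit gives no cost to a
degenerate zero, whatever its stability. Other aspects of degenerate points
have been studied separately: Eyring--Kramers prefactors for reversible
dynamics \cite{BG,De}, transit times \cite{GM}, and principal eigenvalues at
the time-scale $1/\e$ \cite{PZ}.

Theorem \ref{t:main} below gives the whole expansion for zeros of any order,
including flat zeros, cusps, and zeros at which $b$ does not change sign.
Three features are absent from the hyperbolic case.
\begin{itemize}
\item The time-scale $1$ is replaced by a family of time-scales. A zero of
order $k$ which is not stable appears at the time-scale
$\e^{-(k-1)/(k+1)}$, and its cost is the ground state energy of an
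anharmonic oscillator.
\item The metastable time-scales carry subexponential factors, so barriers
of equal height may belong to different terms.
\item If $b$ vanishes without changing sign, there is no exponential
time-scale. The last term is then either piecewise linear or of renewal type.
\end{itemize}
One might hope that every smooth drift admits a full expansion. This is
false (Proposition \ref{p:counter}). Theorem \ref{t:iff} decides, for every
continuous drift taking both signs, whether an expansion exists along a
subsequence. We do not obtain such a criterion for all drifts of constant
sign; an example shows that the same one does not apply.

The proof works with principal eigenvalues, the Legendre transforms of the
rate functionals. Below the time-scale $1/\e$ we compare the eigenvalue with
that of a symmetric operator. If the two differ, the stationary density of
the tilted dynamics is comparable to the diagonal of a Green function which
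does not depend on the tilt (Lemma \ref{l:green}). At exponential
time-scales the eigenvalue equation reduces to a three-term recurrence
(Lemma \ref{l:chain}). Neither step uses the shape of the zeros.

\section{Notation and Results}

\subsection*{The diffusion process}
Let $\T=\R/\mathbb Z$, and let $a,b\in C(\T)$ with $a>0$. The generator of
\eqref{sde} is $\mathscr L_\e f=bf'+\e af''$. We identify functions on $\T$
with periodic functions on $\R$ and set
\[
c=\frac ba,\qquad S(x)=-\int_0^xc(y)\,dy,\qquad B=\int_\T c(y)\,dy .
\]
After a reflection, $B\ge0$. Let $\cC\subset\T$ be the set of zeros of $b$,
and $\cM\subset\cC$ the set of strict local minima of $S$. We assume
$b\not\equiv0$, except in Corollary \ref{cor}.

\subsection*{Level two large deviations and $\Gamma$-expansion}
Write $\sP(E)$ for the probability measures on $E$, with the weak topology.
The rate functional is
\[
\I(\mu)=\sup\Big\{-\int\frac{\mathscr L_\e u}{u}\,d\mu\;:\;
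u\in C^2(\T),\ u>0\Big\},\qquad \mu\in\sP(\T).
\]
For positive quantities, $\alpha\prec\beta$ means $\alpha/\beta\to0$,
$\alpha\sim\beta$ means $\alpha/\beta\to1$, and $\alpha\asymp\beta$ means
that the ratio is bounded away from $0$ and $\infty$. Constants $C$ do not
depend on $\e$. The domain of a functional is the set where it is finite.
We refer to \cite{DM} for $\Gamma$-convergence, and use the following notion
from \cite[Definition 2.1]{LM}.

\begin{definition}\label{def}
Time-scales $\alpha^{(0)}_\e,\dots,\alpha^{(n)}_\e$ and functionals
$J_0,\dots,J_n$ form a full $\Gamma$-expansion, written
$\I=\sum_pJ_p/\alpha^{(p)}_\e$, if
\begin{enumerate}
\item $\alpha^{(0)}\prec\dots\prec\alpha^{(n)}$;
\item $\alpha^{(p)}\I$ $\Gamma$-converges to $J_p$ for each $p$;
\item the domain of $J_{p+1}$ is the zero set of $J_p$, for $p<n$;
\item $\beta\I$ $\Gamma$-converges to $0$ whenever $\beta\prec\alpha^{(0)}$;
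\item $J_n$ has exactly one zero.
\end{enumerate}
\end{definition}

\subsection*{Pre-metastable time-scales}
Let $m_\mu$ be the density of the absolutely continuous part of $\mu$, and
\[
\J^{(-1)}(\mu)=\frac14\int\frac{b^2}a\,d\mu
-\frac{B^2}4\Big(\int_\T\frac{dx}{a\,m_\mu}\Big)^{-1}.
\]
The next result extends \cite[Proposition 2.2]{LM} to continuous
coefficients.

\begin{proposition}\label{p:first}
The functionals $\e\I$ $\Gamma$-converge to $\J^{(-1)}$, and $\beta\I$
$\Gamma$-converges to $0$ if $\beta\prec\e$. If $b\ge0$ and
$\int dx/b<\infty$, the zero set of $\J^{(-1)}$ is the convex hull of
$\sP(\cC)$ and of the probability measure proportional to $dx/b$. Otherwise
it is $\sP(\cC)$.
\end{proposition}

Suppose that $\cC$ is finite. For $z\in\cC$ and $0<s\le s_0$, define small
lengths $\ell_z^\pm(s)>0$ by
\[
|S(z\pm\ell_z^\pm(s))-S(z)|=s,\qquad\text{and let}\quad
\ell_z=\ell_z^-+\ell_z^+ .
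\]
Here $s_0$ is so small that the arcs
$U_z=(z-\ell_z^-(s_0),z+\ell_z^+(s_0))$ have disjoint closures, different
from $\T$. The derivatives are $\dot\ell_z^\pm=1/|c(z\pm\ell_z^\pm)|$.

\smallskip\noindent{\bf Condition T.} The set $\cC$ is finite. As $s\to0$,
each $\dot\ell_z^\pm$ is asymptotically equivalent to a monotone function,
and each product of integer powers of the functions $s$, $\ell_z^\pm(s)$,
$\dot\ell_z^\pm(s)$, $z\in\cC$, has a limit in $[0,\infty]$.
\smallskip

This condition excludes oscillations, but no order of vanishing. It holds if
$|b(z\pm t)|\sim\beta_z^\pm t^{k_z^\pm}$ as $t\downarrow0$ at every zero,
with $\beta_z^\pm,k_z^\pm>0$, since all the functions involved are then
equivalent to multiples of powers. In particular, it holds under the
hypotheses of \cite{LM}.

Assume Condition T, and set
\[
\gamma_z=\lim_{s\to0}\frac{s\dot\ell_z(s)}{\ell_z(s)}\in[0,1],\qquad
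q_z^\pm=\lim_{s\to0}\frac{\ell_z^\pm(s)}{\ell_z(s)},\qquad
\tau_z=\frac{\ell_z(\e)^2}{\e\,a(z)} .
\]
Since $\e\prec\ell_z(\e)\prec1$, we have $\e\prec\tau_z\prec1/\e$. For
$z\in\cC\setminus\cM$, let $\iota^+_z$, $\iota^-_z$ be the signs of $S-S(z)$
to the right and to the left of $z$. The limiting potential $S_z$ is defined
on an interval $D_z$ by
\[
D_z=\bigcup_{K>0}(-q_z^-K^{\gamma_z},q_z^+K^{\gamma_z}),\qquad
S_z(\pm x)=\iota_z^\pm\,(x/q_z^\pm)^{1/\gamma_z}\quad(x\ge0),
\]
with $S_z=0$ if $\gamma_z=0$. An end of $D_z$ is called absorbing if the
corresponding sign is $-1$. Let
\begin{equation}\label{kappa}
\kappa_z=\inf\Big\{\int_{D_z}(f')^2e^{-S_z}\;:\;\int_{D_z}f^2e^{-S_z}=1,\
f\to0\text{ at the absorbing ends}\Big\},
\end{equation}
where $f\in H^1_{\rm loc}(D_z)$. We will see that $0<\kappa_z<\infty$.

The ratios of the $\tau_z$, $z\in\cC\setminus\cM$, converge in $[0,\infty]$.
Select one $\tau_z$ of each order of magnitude, and list them as
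$\vartheta^{(1)}\prec\dots\prec\vartheta^{(\mf r)}$. Define
\begin{equation}\label{zetap}
\zeta_p(z)=\kappa_z\lim_{\e\to0}\frac{\vartheta^{(p)}}{\tau_z}
\ \text{ on }\cC\setminus\cM,\qquad\zeta_p=0\ \text{ on }\cM,\qquad
\zeta_p=\infty\ \text{ off }\cC .
\end{equation}
Except in the three situations listed next, set
\begin{equation}\label{linear}
\K^{(p)}(\mu)=\int\zeta_p\,d\mu .
\end{equation}

Suppose that $b\ge0$ and $\cC\ne\varnothing$. Use the subscript $*$ for the
zero selected last, so that $\tau_*=\vartheta^{(\mf r)}$. Let
$t_z=\lim\tau_z/\tau_*$ and $\cC_*=\{z:t_z>0\}$. Exactly one of the
following cases occurs (see Section \ref{s:sign}).
\begin{enumerate}
\item[(A)] $\int dx/b<\infty$. Let $\nu\in\sP(\T)$ be proportional to
$dx/b$. For every $p$, set
\begin{equation}\label{piece}
\K^{(p)}(\mu)=\min\Big\{\int\zeta_p\,d(\mu-t\nu)\;:\;t\ge0,\
t\nu\le\mu\Big\}.
\end{equation}
\item[(B)] $\int dx/b=\infty$ and $\gamma_*=1/2$. Define the last functional
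$\K^{(\mf r)}$ by \eqref{piece}, where now $\nu\in\sP(\cC_*)$ has weights
proportional to $t_z[(q_z^-)^2+(q_z^+)^2]$.
\item[(C)] $\int dx/b=\infty$ and $\gamma_*<1/2$. For $z\in\cC_*$, consider
the entire function
\[
\Delta_z(\lambda)=1+\sum_{n\ge1}(-\lambda)^n
\int_{y_1<x_1<\dots<y_n<x_n}\prod_{i=1}^ne^{S_z(x_i)-S_z(y_i)}\,dy_i\,dx_i,
\]
where all variables lie in $D_z$. Let
$\bar\lambda_z=\inf\{\lambda>0:\Delta_z(\lambda)=0\}$. Set
$\K^{(\mf r)}=\infty$ outside $\sP(\cC_*)$ and, on $\sP(\cC_*)$,
\begin{equation}\label{renewal}
\K^{(\mf r)}(\mu)=\sup\Big\{\sum_{z\in\cC_*}\frac{\lambda_z}{t_z}\,\mu(z)
\;:\;\lambda_z<\bar\lambda_z,\ \prod_{z\in\cC_*}\Delta_z(\lambda_z)=1\Big\}.
\end{equation}
\end{enumerate}

\subsection*{Metastable time-scales}
On $\R$, introduce the scale function and the speed measure
\[
\mf s(x)=\e^{-1}\int_0^xe^{S(y)/\e}dy,\qquad
\mf m(dy)=a(y)^{-1}e^{-S(y)/\e}dy,
\]
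so that $\mathscr L_\e=\frac d{d\mf m}\frac d{d\mf s}$. Let $M\subset\T$ have
$N\ge1$ points, and let $(x_i)_{i\in\mathbb Z}$ be their lifts in increasing
order. Let $h_i$ be the continuous function which is affine in $\mf s$
between consecutive lifts and satisfies $h_i(x_k)=\mathbf 1\{i=k\}$. Put
\begin{equation}\label{rates}
R_i=\mf s(x_{i+1})-\mf s(x_i),\qquad m_i=\mf m(h_i),\qquad
r_i^+=\frac1{m_iR_i},\qquad r_i^-=\frac1{m_iR_{i-1}} .
\end{equation}
The rates $r_i^\pm$ are $N$-periodic, so they define a nearest-neighbour
chain on $M$.

As in \cite{L,LM}, we proceed recursively through closed classes. Start from
$M_1=\cM$ and $\mu^1_x=\delta_x$. If $N=|M_p|\ge2$, use the rates attached
to $M_p$ to define
\begin{equation}\label{limits}
\frac1{\theta^{(p)}}=\sum_{i=1}^N(r_i^++r_i^-),\qquad
\bar r_i^\pm=\lim_{\e\to0}\theta^{(p)}r_i^\pm .
\end{equation}
Let $\mathbb X_p$ be the chain on $M_p$ with rates $\bar r_i^\pm$, and
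$\mathbb I^{(p)}$ its level-two rate functional. Set
\[
\J^{(p)}\Big(\sum_{x\in M_p}\omega(x)\mu_x^p\Big)=\mathbb I^{(p)}(\omega),
\qquad\omega\in\sP(M_p),
\]
and $\J^{(p)}=\infty$ at all other measures. Form $M_{p+1}$ by choosing one
point $x$ in each closed irreducible class of $\mathbb X_p$. If $\varpi_x$
is the stationary law of that class, let
$\mu_x^{p+1}=\sum_y\varpi_x(y)\mu_y^p$. These measures have disjoint
supports. Some $\bar r_i^\pm$ is positive, so $|M_{p+1}|<|M_p|$. Let
$\mf q\ge0$ be the first index with $|M_{\mf q+1}|\le1$.

\begin{theorem}\label{t:main}
Assume Condition T. Then the limits \eqref{limits} exist, and $\I$ has the
full $\Gamma$-expansion
\[
\I=\frac1\e\,\J^{(-1)}+\sum_{p=1}^{\mf r}\frac1{\vartheta^{(p)}}\,\K^{(p)}
+\sum_{p=1}^{\mf q}\frac1{\theta^{(p)}}\,\J^{(p)} .
\]
\end{theorem}

\begin{corollary}\label{cor}
A full $\Gamma$-expansion exists for every real-analytic $b$ and every
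continuous $a>0$. If $a$ and $b$ are continuous, and their restrictions to
$[0,1]$ are definable in an o-minimal expansion of the real field, then it
exists if and only if $\cC$ is finite or $\cC=\T$.
\end{corollary}

\begin{remark}
Suppose that $b(x)\sim\beta(x-z)^k$ at $z\notin\cM$, with $k\ge1$ an
integer. Rescaling \eqref{kappa} gives
\[
\kappa_z/\tau_z\sim E_k\,|\beta|^{2/(k+1)}(\e a(z))^{(k-1)/(k+1)},
\]
where $E_k$ is the ground state energy of
$-\partial_x^2+x^{2k}/4+kx^{k-1}/2$. As $E_1=1$, a simple zero has the cost
$b'(z)$ found in \cite{LM}.
\end{remark}

\begin{remark}
In case (C), $1/\Delta_z$ plays the role of the moment generating function
of the time needed to cross $z$; see \cite{GM} for monomial drifts. The
functional \eqref{renewal} need not be that of a Markov chain on $\cC_*$.
Take $a=1$ and $b=1-\cos4\pi x$, so that there are two zeros with the same
$\Delta$. If \eqref{renewal} came from a chain with rates $r_1,r_2$, then
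$\Delta(\lambda_1)\Delta(\lambda_2)=1$ on the curve
$(1-\lambda_1/r_1)(1-\lambda_2/r_2)=1$, $\lambda_i<r_i$. Since $\Delta$
grows faster than any polynomial at $-\infty$, it would vanish to infinite
order at $r_1$, which is impossible.
\end{remark}

\subsection*{Arbitrary continuous drifts}
For an arc $U$, let $d_\e(U)$ be the supremum of the lengths of the subarcs
of $U$ on which the oscillation of $S$ is at most $\e$.

\begin{theorem}\label{t:iff}
Let $b$ take both signs, and fix a sequence $\e_n\to0$. A full
$\Gamma$-expansion exists along some subsequence if and only if
\begin{enumerate}
\item[(i)] $b$ changes sign finitely many times; and
\item[(ii)] along some subsequence, there are finitely many lengths
$w^{(p)}_\e\to0$ such that each $x\in\cC\setminus\cM$ has an index $p$ with
\[
1\le\liminf d_\e(U)/w_\e^{(p)}\le\limsup d_\e(U)/w_\e^{(p)}<\infty
\]
for all sufficiently small open arcs $U\ni x$.
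\end{enumerate}
Both conditions hold whenever $\cC$ is finite.
\end{theorem}

Neither the subsequence nor the change of sign can be omitted.

\begin{proposition}\label{p:counter}
Let $a=1$.
\begin{enumerate}
\item[(a)] There is $b\in C^\infty(\T)$ with four zeros, and $B=0$, for which
$\I$ has no full $\Gamma$-expansion as $\e\to0$.
\item[(b)] There are a continuous $b\ge0$ with two zeros and a sequence
$\e_n\to0$ such that $\I$ has no full $\Gamma$-expansion along any
subsequence.
\end{enumerate}
\end{proposition}

\subsection*{Organization of the paper}
Section \ref{s:first} treats the time-scale $\e$, Section \ref{s:pre} the
time-scales between $\e$ and $1/\e$, and Section \ref{s:meta} the
exponential ones. Drifts of constant sign are studied in Section
\ref{s:sign}. The theorems are proved in Section \ref{s:proofs}, and the
examples are built in Section \ref{s:ex}.

\section{Proof of Proposition \ref{p:first}}\label{s:first}

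We first record two upper bounds for $\I$. Writing $u=e^{G/\e}$ and $g=G'$,
\begin{equation}\label{var}
\e\I(\mu)=\sup\Big\{-\int a\,(cg+g^2+\e g')\,d\mu\;:\;g\in C^1(\T),\
\int_\T g=0\Big\}.
\end{equation}
Let $\mu=\rho\,dx/a$, with $\rho$ positive and Lipschitz, and let $j\in\R$.
The expression in \eqref{var} equals
$\int[(j+\e\rho'-c\rho)g-\rho g^2]$. Hence
\begin{equation}\label{upper}
\e\I(\mu)\le\frac14\int_\T\frac{(j+\e\rho'-c\rho)^2}{\rho}\,dx .
\end{equation}
Write $\|\psi\|^2=\int\psi^2/a$. The same computation with $j=0$ gives, for
$\psi\in H^1(\T)$ with $\|\psi\|=1$,
\begin{equation}\label{IQ}
\I(\psi^2dx/a)\le Q(\psi):=\e\int\Big(\psi'-\frac{c\,\psi}{2\e}\Big)^2dx .
\end{equation}

\smallskip\noindent\emph{$\Gamma$-liminf.} We follow \cite{LM}. If
$\mu_\e\to\mu$, then by \eqref{var} and approximation,
$\liminf\e\I(\mu_\e)\ge-\int a(cg+g^2)\,d\mu$ for every continuous $g$ of
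mean zero. For $g=(Bh-c)/2$ with $\int h=1$, the right side is
$\frac14\int a(c^2-B^2h^2)\,d\mu$. By density in $L^2(\mu+dx)$, we may take
any bounded measurable $h$. Let $h$ be proportional to
$(am_\mu+\delta)^{-1}$, except on a Lebesgue null set carrying the singular
part of $\mu$, where $h=0$. Then
$\int ah^2d\mu\le1/\int(am_\mu+\delta)^{-1}$. Let $\delta\to0$.

\smallskip\noindent\emph{$\Gamma$-limsup.} For $\mu$ as in \eqref{upper},
the choice $j=B/\int\rho^{-1}$ gives $\limsup\e\I(\mu)\le\J^{(-1)}(\mu)$.
For general $\mu$, let $\rho_n$ be the convolution of $a\mu$ with a smooth
positive approximation of the identity. By Jensen's inequality,
$\int\rho_n^{-1}\le\int(am_\mu)^{-1}$. The probability measures $\mu_n$
proportional to $\rho_n\,dx/a$ therefore converge to $\mu$ and satisfy
$\limsup\J^{(-1)}(\mu_n)\le\J^{(-1)}(\mu)$. This suffices, as the
$\Gamma$-limsup is lower semicontinuous. Since $\J^{(-1)}$ is finite, the
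assertion on $\beta\prec\e$ follows.

\smallskip\noindent\emph{The zero set.} Let $\rho=am_\mu$. By the Schwarz
inequality, $\int c^2\rho\ge B^2/\int\rho^{-1}$. Thus $\J^{(-1)}(\mu)=0$ if
and only if equality holds and the singular part of $\mu$ lives on $\cC$. If
$\int\rho^{-1}=\infty$, equality means that $\rho=0$ a.e.\ off $\cC$.
Otherwise it means that $c\rho=bm_\mu$ is a.e.\ constant. The constant is
not zero because $b\not\equiv0$. So $b\ge0$, and $m_\mu$ is a multiple of
$1/b$, which must be integrable. \qed

\section{Pre-metastable time-scales}\label{s:pre}

We pass to principal eigenvalues, compute the limit of a symmetric
eigenvalue, and then compare the two. Condition T is used only in Lemma
\ref{l:rate}.

\subsection*{The principal eigenvalue}
Given a time-scale $\theta=\theta_\e$ and $V\in C(\T)$, put
\[
w=\sqrt{\e\theta},\qquad
\Lambda_\e(V)=\max_\mu\{\mu(V)-\theta\I(\mu)\},\qquad W=V-\Lambda_\e(V).
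\]
By \cite{DV2}, $\Lambda_\e(V)$ is the principal eigenvalue of
$\theta\mathscr L_\e+V$. Thus there is a positive $u\in C^2(\T)$ with
\begin{equation}\label{eigen}
\theta\mathscr L_\e u+Wu=0,\qquad\text{and}\quad
\|W\|_\infty\le2\|V\|_\infty .
\end{equation}

\begin{lemma}\label{l:dual}
The functionals $\theta\I$ $\Gamma$-converge if and only if $\Lambda_\e(V)$
has a limit $\Lambda(V)$ for every $V$. The $\Gamma$-limit is
$J(\mu)=\sup_V\{\mu(V)-\Lambda(V)\}$. It is the only convex lower
semicontinuous functional with $\Lambda(V)=\max_\mu\{\mu(V)-J(\mu)\}$ for all
$V$.
\end{lemma}

\begin{proof}
The space $\sP(\T)$ is compact and metrizable. Hence every sequence has a
$\Gamma$-convergent subsequence, and along it the minima of continuous
perturbations converge \cite{DM}. The limit is convex and lower
semicontinuous, so its Legendre transform determines it.
\end{proof}

\subsection*{The symmetric eigenvalue}
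In the rest of this section, $\e\prec\theta\prec1/\e$, that is,
$\e\prec w\prec1$. For an open arc $U$, let
\[
\Lambda^0_\e(V)=\sup_{\psi\in H^1(\T),\,\|\psi\|=1}
\Big\{\int\frac{V\psi^2}a-\theta Q(\psi)\Big\},\qquad
\lambda_\e(U)=\inf_{\psi\in H_0^1(U),\,\|\psi\|=1}Q(\psi).
\]
By \eqref{IQ}, $\Lambda^0_\e\le\Lambda_\e$. On an interval,
$Q(fe^{-S/2\e})=\e\int(f')^2e^{-S/\e}$. Taking for $f$ a fixed cutoff
function shows that
\begin{equation}\label{well}
\limsup\e\log\lambda_\e(U)<0\qquad\text{if}\quad
\inf_US<\min_{\partial U}S .
\end{equation}

Call $U$ a \emph{hill} if $S$ is monotone on $U$, or first nondecreasing and
then nonincreasing. For $y$ in a hill, let $e(y)$ be the endpoint reached by
descending from $y$, and
$A(y)=|\int_y^{e(y)}e^{[S(x)-S(y)]/\e}dx|$. Apply Hardy's inequality
$\int_0^Lf^2/(4t^2)\le\int_0^L(f')^2$, $f(0)=0$, on each monotone piece, in
the variable $t=|\mf s(y)-\mf s(e(y))|$. It yields
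\begin{equation}\label{hardy}
\e\int_U\frac{\psi^2}{4A^2}\le Q(\psi),\qquad\psi\in H_0^1(U).
\end{equation}
Since $A\le d_\e(U)\sum_{n\ge0}e^{-n}$, we get the first inequality in
\begin{equation}\label{two}
C^{-1}\e/d_\e(U)^2\le\lambda_\e(U)\le C\e/d_\e(U)^2 ,
\end{equation}
with $C$ depending only on $a$. For the second, take for $f$ a tent function
on a longest subarc where $S$ oscillates by at most $\e$.

Consider the hypothesis that, for every $x\in\T$,
\begin{equation}\label{zeta}
\sup_{U\ni x}\liminf_{\e\to0}\theta\lambda_\e(U)
=\sup_{U\ni x}\limsup_{\e\to0}\theta\lambda_\e(U)=:\zeta(x).
\end{equation}
It always holds along a subsequence: make $\theta\lambda_\e(U)$ converge for
all arcs with rational endpoints. The function $\zeta$ is lower
semicontinuous. It vanishes on $\cM$ by \eqref{well}. It is infinite off
$\cC$ by \eqref{two}, since $d_\e(U)=O(\e)$ if
$\overline U\cap\cC=\varnothing$.

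\begin{lemma}\label{l:loc}
Under \eqref{zeta}, $\Lambda_\e^0(V)\to\sup_x\{V(x)-\zeta(x)\}$.
\end{lemma}

\begin{proof}
The lower bound follows from
$\Lambda^0_\e(V)\ge\inf_UV-\theta\lambda_\e(U)$. Let $t>\sup(V-\zeta)$. Cover
$\T$ by finitely many arcs $U_i$ with
$\sup_{U_i}V-\liminf\theta\lambda_\e(U_i)<t$. Take smooth $\chi_i$ supported
in $U_i$ with $\sum\chi_i^2=1$. Expanding the squares gives the IMS formula
\cite{Si}
\begin{equation}\label{ims}
\sum_iQ(\chi_i\psi)=Q(\psi)+\e\int\sum_i(\chi_i')^2\psi^2 .
\end{equation}
As $\e\theta\to0$, it follows that $\limsup\Lambda^0_\e(V)\le t$.
\end{proof}

\subsection*{The exit rate from a zero}
We list the consequences of Condition T that we need. Since
$\dot\ell_z^\pm\to\infty$,
\begin{equation}\label{mono}
\sup_{[s,s_0]}\dot\ell_z^\pm\sim\dot\ell_z^\pm(s),\qquad
\dot\ell_z^\pm(t)\le C\dot\ell_z^\pm(s)\ \ (s\le t\le s_0),\qquad
s\dot\ell_z^\pm(s)\le C\ell_z^\pm(s).
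\end{equation}
By l'H\^opital's rule, a ratio of two of the functions $\ell_z^\pm,\ell_z$
has the same limit as the ratio of their derivatives. Consequently, locally
uniformly in $K>0$,
\begin{equation}\label{rv}
\frac{\ell_z^\pm(K\e)}{\ell_z(\e)}\to q_z^\pm K^{\gamma_z},\qquad
\frac{\e\dot\ell_z^\pm(K\e)}{\ell_z(\e)}\to\gamma_zq_z^\pm K^{\gamma_z-1}.
\end{equation}
Let $\widehat S_\e(x)=[S(z+\ell_z(\e)x)-S(z)]/\e$, on the rescaled arc $U_z$.
By \eqref{rv}, $\widehat S_\e\to S_z$ locally uniformly on $D_z$, and
$|\widehat S_\e|\to\infty$ outside $\overline{D_z}$.

\begin{lemma}\label{l:rate}
Assume Condition T, and let $z\in\cC\setminus\cM$. Then
$\tau_z\lambda_\e(U)\to\kappa_z\in(0,\infty)$ for every open arc $U$ with
$z\in U\subset U_z$. In particular, \eqref{zeta} holds for
$\theta=\vartheta^{(p)}$, with $\zeta=\zeta_p$.
\end{lemma}

\begin{proof}
We have $\e\prec d_\e(U)\prec1$, so $\e\prec\lambda_\e(U)\prec1/\e$. By
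\eqref{two} and \eqref{ims},
\[
\lambda_\e(U)\ge\lambda_\e(U_z)\ge\min\{\lambda_\e(U),1/(C\e)\}-C\e .
\]
Thus the asymptotics do not depend on $U$. Shrinking $U$, we see that they
are unchanged if $a$ is replaced by $a(z)$ in the norm. After rescaling, it
remains to find the limit of
\[
E_\e=\min\Big\{\int(f')^2e^{-\widehat S_\e}:\int f^2e^{-\widehat S_\e}=1\Big\},
\]
with Dirichlet conditions on the rescaled arc $U_z$. Write
$\gamma=\gamma_z$ and $q=\max q_z^\pm$.

In \eqref{kappa} we may restrict to functions in $C_c^\infty(\R)$ which
vanish near and beyond the absorbing ends. Indeed, one can cut off at an
infinite end, and $S_z$ is bounded near a finite end. On the support of such
a function, $e^{-\widehat S_\e}\to e^{-S_z}\mathbf 1_{D_z}$ boundedly a.e.
Hence $\limsup E_\e\le\kappa_z<\infty$.

Let $\widehat A$ be the function $A/\ell_z(\e)$ in the rescaled variable.
Split the integral defining $A$ according to whether $|S-S(z)|\le K\e$. On
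the complement, use $S$ as integration variable. By \eqref{mono} and
\eqref{rv}, for each $K>0$ and uniformly in $y$,
\begin{equation}\label{Ahat}
\widehat A(y)\le K^\gamma e^{-(|\widehat S_\e(y)|-K)_+}
+\gamma qK^{\gamma-1}+o(1).
\end{equation}
So $\widehat A$ is bounded, and $\liminf E_\e>0$ by \eqref{hardy}.

Suppose $\gamma=1$. Letting $K\to0$ gives $\liminf E_\e\ge1/(4q^2)$. On the
other hand, $\kappa_z\le1/(4q^2)$: use $e^{S_z(x)/2}\phi(x/R)$, with $\phi$ a
bump function on the half-line where $|S_z'|=1/q$, and let $R\to\infty$.

Suppose $\gamma<1$, and let $f_\e$ be a minimizer. By \eqref{hardy} and
\eqref{Ahat}, the mass of $f_\e^2e^{-\widehat S_\e}$ on
$\{|\widehat S_\e|\ge2K\}$ tends to $0$ as $\e\to0$ and then $K\to\infty$.
If $e$ is an endpoint of the rescaled arc on an absorbing side, the Schwarz
inequality gives
\begin{equation}\label{schwarz}
f_\e(y)^2\le E_\e\Big|\int_y^ee^{\widehat S_\e}\Big| .
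\end{equation}
In particular, $f_\e^2e^{-\widehat S_\e}\le E_\e\widehat A\le C$. These
densities are therefore asymptotically tight in $D_z$. Along a sequence
realizing $\liminf E_\e$, extract a weak limit $f$ in $H^1_{\rm loc}(D_z)$.
Then $\int f^2e^{-S_z}=1$ and $\int(f')^2e^{-S_z}\le\liminf E_\e$. The set
$\{\widehat S_\e\le-K\}$ contributes at most $Ce^{-K}$ to \eqref{schwarz}.
We may thus pass to the limit there, and find that $f$ tends to $0$ at the
absorbing ends. Hence $\kappa_z\le\liminf E_\e$.
\end{proof}

\subsection*{Comparison of the two eigenvalues}
Let $F_W(\psi)=\theta Q(\psi)-\int W\psi^2/a$ and $g=u'/u$. Equation
\eqref{eigen} reads $w^2(g'+g^2+cg/\e)=-W/a$. After an integration by parts,
on $\T$ or on $\R$,
\begin{equation}\label{ground}
F_W(\psi)=w^2\int\Big(\psi'-\Big(g+\frac c{2\e}\Big)\psi\Big)^2 .
\end{equation}
If $B=0$, the function $ue^{-S/2\e}$ is periodic and annihilates
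\eqref{ground}, so $\Lambda_\e=\Lambda^0_\e$. If $B>0$, define
\[
\rho_W(y)=w^2\sup\big\{\psi(y)^2/F_W(\psi):\psi\in H^1(\R),\ \psi\ne0\big\}.
\]
Define $F_0,\rho_0$ and $F_{-1},\rho_{-1}$ in the same way, with the
constants $0$ and $-1$ in place of $W$. These functions are periodic, and
$\rho_{-1}\le\rho_0$. Formula \eqref{rho} below identifies $\rho_W/a$, up to
normalization, with the stationary density of the tilted diffusion, which
also appears in \cite[Section 9]{LM}.

\begin{lemma}\label{l:green}
Let $B>0$. Then
\begin{gather}
\rho_W(y)=u(y)^2\int_y^\infty\frac{e^{[S(x)-S(y)]/\e}}{u(x)^2}\,dx,\qquad
\rho_W'=\Big(2g+\frac c\e\Big)\rho_W-1,\label{rho}\\
\int_\T\frac{W\rho_W}a=w^2\int_\T g^2\rho_W\ge0 .\label{pos}
\end{gather}
Suppose moreover that, for some $\delta>0$,
\begin{equation}\label{gap}
\Lambda_\e(V)\ge\Lambda_\e^0(V)+\delta .
\end{equation}
Then, with $C$ depending only on $\delta$ and $\|V\|_\infty$,
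\begin{equation}\label{compare}
C^{-1}\rho_{-1}\le\rho_W\le C\rho_{-1},\qquad
|\rho_W-\rho_0|\le C(\rho_0-\rho_{-1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\phi\,ue^{-S/2\e}$. Then $\phi(+\infty)=0$, and
$F_W(\psi)=w^2\int(\phi')^2u^2e^{-S/\e}$ by \eqref{ground}. The Schwarz
inequality gives \eqref{rho}, the supremum being attained at
$\phi(x)=\int_{x\vee y}^\infty e^{S/\e}u^{-2}$. Next,
\[
\int_\T\frac{W\rho_W}a=w^2\int_\T\Big(g\rho_W'-g^2\rho_W-\frac c\e g\rho_W\Big)
=w^2\int_\T(g^2\rho_W-g),
\]
and $\int_\T g=0$. This proves \eqref{pos}.

Assume \eqref{gap}. For $\psi\in C_c^\infty(\R)$, let
$\bar\psi=(\sum_n\psi(\cdot+n)^2)^{1/2}$. By the Schwarz inequality,
$Q(\bar\psi)$, computed on $\T$, is at most $Q(\psi)$, computed on $\R$.
Hence $F_W(\psi)\ge\delta\|\psi\|^2$ on $H^1(\R)$. The forms $F_W$ and
$F_{-1}$ differ by at most $C\|\psi\|^2$, so they are comparable. This gives
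the first part of \eqref{compare}.

Fix $y$. Let $k,k_W\in H^1(\R)$ represent the linear form
$\psi\mapsto w\psi(y)$ in the scalar products $F_{-1}$, $F_W$. Then
$F_{-1}(k)=wk(y)=\rho_{-1}(y)$, similarly for $k_W$, and
\[
F_W(k_W-k,\psi)=\int(W+1)k\psi/a .
\]
The choice $\psi=k_W-k$ gives $\|k_W\|\le C\|k\|$. The choice $\psi=k_W$
then gives $|\rho_W-\rho_{-1}|\le C\|k\|^2$ at $y$. Finally, at the same
point,
\[
\|k\|^2=\rho_{-1}-F_0(k)\le\rho_{-1}-\rho_{-1}^2/\rho_0
\le\rho_0-\rho_{-1}.\qedhere
\]
\end{proof}

We also need an upper bound on $\rho_{-1}$. Suppose that
$S\le S(y)+\|c\|_\infty\e$ on an interval of length $r\le w$ with endpoint
$y$. On this interval, apply $f(y)^2\le(2/r)\int f^2+2r\int(f')^2$ to
$f=\psi e^{[S-S(y)]/2\e}$. It gives $\psi(y)^2\le(C/r)F_{-1}(\psi)$, that is,
\begin{equation}\label{rhoup}
\rho_{-1}(y)\le Cw^2/r .
\end{equation}

\begin{proposition}\label{p:linear}
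Let $b$ take both signs, let $\e\prec\theta\prec1/\e$, and assume
\eqref{zeta}. Then $\theta\I$ $\Gamma$-converges to
$\mu\mapsto\int\zeta\,d\mu$.
\end{proposition}

\begin{proof}
By Lemmata \ref{l:dual} and \ref{l:loc}, it suffices to exclude that
\eqref{gap} holds along a sequence. Suppose it does, so that $B>0$. In
\eqref{rhoup} we may take $r=\e$ for all $y$. For fixed $y$ and $R$, we may
take $r=R\e$ once $\e$ is small: use the right side of $y$ if $S'(y)\le0$,
and the left side otherwise. By dominated convergence,
$\int_\T\rho_{-1}=o(w^2/\e)$. By \eqref{pos} and \eqref{compare}, it follows
that $\int_\T g^2\rho_W=o(1/\e)$.

A tent function of width $\e$ shows that $\rho_{-1}\ge\e/C$. Together with
\eqref{rhoup}, this gives $|\log\rho_W|\le C\log(1/\e)$. By \eqref{rho},
\[
(\log\rho_W)'=2g-1/\rho_W+c/\e\le g^2\rho_W+c/\e .
\]
Integrate over an arc on which $c<0$. The left side is $O(\log(1/\e))$, and
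the right side is at most $-1/(C\e)$. This is a contradiction.
\end{proof}

\section{Metastable time-scales}\label{s:meta}

We reduce \eqref{eigen} to a recurrence on any finite set $M$, with an
explicit error, and then follow this error along the recursion. Use the
notation \eqref{rates}. Let $\nu_i\in\sP(\T)$ be the projection of
$h_i\,d\mf m/m_i$. The Green function of the diffusion killed on $M$ is
\[
G_M(x,y)=R_i\,h_{i+1}(x\wedge y)\,h_i(x\vee y),\qquad x,y\in[x_i,x_{i+1}],
\]
and vanishes for other pairs. Its trace over a period is
\[
\cT(M)=\int_0^1G_M(y,y)\,\mf m(dy)=\sum_{i=1}^NR_i\,\mf m(h_ih_{i+1}).
\]

\begin{lemma}\label{l:chain}
Suppose that $\cT(M)\prec\theta$ and $\nu_i\to\bar\nu_i$ for all $i$.
\begin{enumerate}
\item[(a)] $\limsup\Lambda_\e(V)\le\max_i\bar\nu_i(V)$.
\item[(b)] If $\theta r_i^\pm\to\bar r_i^\pm<\infty$, and $\mathbb I$ is the
rate functional of the chain on $M$ with rates $\bar r_i^\pm$, then
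$\Lambda_\e(V)\to\max_{\omega\in\sP(M)}
\{\sum_i\omega_i\bar\nu_i(V)-\mathbb I(\omega)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_i=u(x_i)$ and $\bar u=\sum_iu_ih_i$. By \eqref{eigen},
\[
u(x)=\bar u(x)+\theta^{-1}\int G_M(x,y)W(y)u(y)\,\mf m(dy).
\]
The maximum principle gives $G_M(x,y)\bar u(y)\le G_M(y,y)\bar u(x)$. Hence
$|u/\bar u-1|\le C\theta^{-1}\cT(M)\sup(u/\bar u)$, and so
$\widetilde W:=Wu/\bar u=W+o(1)$ uniformly. Integrate \eqref{eigen} against
$h_i\,d\mf m$. On the support of $h_i$ we have
$\bar u=u_i+\sum_\pm(u_{i\pm1}-u_i)h_{i\pm1}$. Therefore
\[
\sum_\pm\Big[\theta r_i^\pm+\frac{\mf m(h_ih_{i\pm1}\widetilde W)}{m_i}\Big]
(u_{i\pm1}-u_i)+\nu_i(\widetilde W)\,u_i=0 .
\]
The second term in brackets is $O(\cT(M)r_i^\pm)$. Thus
\[
\sum_\pm(1+o(1))\,\theta r_i^\pm(u_{i\pm1}-u_i)
+(\bar\nu_i(V)+o(1))\,u_i=\Lambda_\e(V)\,u_i .
\]
For (a), choose $i$ with $u_i$ maximal. For (b), note that $(u_i)$ is a
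positive eigenvector of an $N\times N$ matrix with nonnegative off-diagonal
entries. Hence $\Lambda_\e(V)$ is its eigenvalue of largest real part, a
continuous function of the entries. For the limit matrix this eigenvalue is
the stated maximum, by \cite{DV2}.
\end{proof}

\begin{lemma}\label{l:step}
Assume the hypotheses of Lemma \ref{l:chain}(b). Let $M'$ contain exactly
one point of each closed irreducible class of the limit chain, and no other
point. Suppose $|M'|\ge2$, and mark with a prime the objects attached to
$M'$. For $x_l\in M'$, let $\varpi_l$ be the stationary law of its class.
Then
\[
\cT(M')=O(\theta),\qquad\theta\,r_l'^{\,\pm}\to0,\qquad
\nu_l'\to\sum_i\varpi_l(i)\,\bar\nu_i .
\]
\end{lemma}

\begin{proof}
Let $\mathbb L_\e$ be the generator on $M$ with rates $\theta r_i^\pm$, and
$\mathbb K_\e$ its restriction to $M\setminus M'$. The limit chain reaches
$M'$ from every state, so $\mathbb K_\e$ converges to an invertible matrix.
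The diagonal entries of $-\mathbb K_\e^{-1}$ are
$m_iG_{M'}(x_i,x_i)/\theta$; these are therefore bounded. The difference
$G_{M'}-G_M$ is affine in $\mf s$, in each variable, between consecutive
points $x_i$. Hence
\[
G_{M'}(y,y)-G_M(y,y)=\sum_{i,k}h_i(y)h_k(y)G_{M'}(x_i,x_k)
\le\sum_ih_i(y)G_{M'}(x_i,x_i).
\]
Integrating gives $\cT(M')\le\cT(M)+O(\theta)$.

Let $l^-<l<l^+$ be the indices of three consecutive lifts of points of
$M'$. We have $h_l'=\sum_ih_l'(x_i)h_i$. Put $v_i=h_l'(x_i)m_i/m_l$. This
vanishes unless $l^-<i<l^+$. Since $l^+-l^-\le N$, we may view $v$ as a row
vector on $M$. It equals the indicator of $l$ on $M'$. It solves
$v\mathbb L_\e=0$ on $M\setminus M'$, because $h_l'$ is affine in $\mf s$
there. As $\mathbb K_\e$ has an invertible limit, $v$ converges to the unique
solution of the limiting system, which is $\varpi_l/\varpi_l(l)$. This gives
the limit of $\nu_l'=\sum v_i\nu_i/\sum v_i$.

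Finally, let $k=l^+-1$. Then $1/R_l'=h_l'(x_k)/R_k$ and $m_l'\ge m_l$, so
\[
\theta r_l'^{\,+}\le v_k\,\theta r_k^+\to\varpi_l(k)\,\bar r_k^+/\varpi_l(l).
\]
The limit is zero, because $l^+$ is outside the closed class of $l$. The
other rate is treated in the same way.
\end{proof}

\begin{proposition}\label{p:meta}
Suppose that $b$ takes both signs, changes sign finitely many times, and
vanishes on no arc. Then the limits \eqref{limits} exist along a subsequence
of any sequence. Under Condition T they exist as $\e\to0$. Whenever they
exist, $1/\e\prec\theta^{(1)}\prec\dots\prec\theta^{(\mf q)}$, and
$\theta^{(p)}\I$ $\Gamma$-converges to $\J^{(p)}$. The domain of $\J^{(1)}$
is $\sP(\cM)$. The zero set of $\J^{(p)}$ is the domain of $\J^{(p+1)}$ if
$p<\mf q$, and a singleton if $p=\mf q$.
\end{proposition}

\begin{proof}
The quantities $\theta^{(p)}r_i^\pm$ lie in $[0,1]$, which gives the first
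assertion. Take $M=\cM$. On $[x_i,x_{i+1}]$, $S$ increases strictly up to a
point $\sigma_i$ and then decreases strictly. Hence
\[
G_M(y,y)\le\min\{\mf s(y)-\mf s(x_i),\,\mf s(x_{i+1})-\mf s(y)\}
\le\e^{-1}e^{S(y)/\e},
\]
and $\cT(\cM)\le C/\e$. We have $\e\log R_i\to S(\sigma_i)$, and $h_i\to1$
uniformly near $x_i$. On $[\sigma_i,x_{i+1}]$, moreover,
$h_ie^{-S/\e}\le1/(\e R_i)$, with a similar bound on
$[x_{i-1},\sigma_{i-1}]$. It follows that $\nu_i\to\delta_{x_i}$, and that
$m_i\sim\mf m(U)$ for every small neighbourhood $U$ of $x_i$. All the rates
are therefore exponentially small, and $\cT(M_1)\prec\theta^{(1)}$.

By induction, Lemma \ref{l:step} shows that
$\cT(M_{p+1})=O(\theta^{(p)})\prec\theta^{(p+1)}$, and that the measures
$\nu_i$ of $M_p$ converge to the $\mu^p_x$. Lemmata \ref{l:chain}(b) and
\ref{l:dual} give the $\Gamma$-limits. The rate functional of a finite chain
is finite, and vanishes exactly at the stationary laws \cite{DV1}. This gives
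the domains and the zero sets.

Assume Condition T. For an increasing function $\ell$ with $\ell(0+)=0$,
regularly varying at $0$ with index $\gamma\ge0$, Karamata's theorem
\cite[Section 1.7]{BGT} states that
\begin{equation}\label{kar}
\int_0^{s_0}e^{-s/\e}\,d\ell(s)\sim\Gamma(1+\gamma)\,\ell(\e).
\end{equation}
Thus, for $M=\cM$,
\[
m_i\sim\frac{\Gamma(1+\gamma_{x_i})}{a(x_i)}\,\ell_{x_i}(\e)\,e^{-S(x_i)/\e},
\qquad
R_i\sim\frac{\Gamma(1+\gamma_{\sigma_i})}\e\,\ell_{\sigma_i}(\e)\,
e^{S(\sigma_i)/\e}.
\]
Consider the class of functions equivalent to $Ce^{h/\e}$, with $C>0$ and
$h\in\R$, times a product of integer powers of $\e$ and of the
$\ell_z^\pm(\e)$. Each has a limit in $[0,\infty]$: by Condition T if $h=0$,
and because $\e\prec\ell_z^\pm(\e)\prec1$ otherwise. The class is closed
under products and quotients, and hence under sums. It contains the $m_i$ and
$R_i$ above. For $M'\subset\cM$, each $R_l'$ is a sum of $R_i$, and
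$m_l'=\sum_ih_l'(x_i)m_i$, where each nonzero $h_l'(x_i)$ is a quotient of
sums of $R_k$. So all the quantities in \eqref{limits} belong to the class.
\end{proof}

\section{Drifts of constant sign}\label{s:sign}

In this section $b\ge0$, the set $\cC$ is finite and nonempty, and
$\e\prec w\prec1$. Now \eqref{gap} may hold, and we must locate the mass of
$\rho_{-1}$. We start with estimates which do not use Condition T.

\subsection*{Crossing times}
For $0<r\le\infty$ and $E\subset\T$, let
\[
A_r(y)=\int_y^{y+r}e^{[S(x)-S(y)]/\e}dx,\qquad T_r(E)=\frac1\e\int_EA_r(y)\,dy .
\]
By \eqref{rho} with $V=0$, $\rho_0=A_\infty$. The stationary state $\pi_\e$
is proportional to $\rho_0\,dy/a$, and $\I(\pi_\e)=0$ by \eqref{upper}. If
$r\succ\e$, then $A_r/\e\to1/c$ locally uniformly off $\cC$.

\begin{lemma}\label{l:trunc}
For $0<\eta\le1$, $\rho_{-1}\ge A_{\eta w}/(1+C\eta)$.
\end{lemma}

\begin{proof}
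Let $r=\eta w$ and $\psi=fe^{-[S-S(y)]/2\e}$. Take $f(x)=e^{(x-y)/w}$ for
$x\le y$, $f(x)=A_r(y)^{-1}\int_x^{y+r}e^{[S-S(y)]/\e}$ on $[y,y+r]$, and
$f=0$ beyond. Since $S$ decreases, the half-line $x\le y$ contributes at most
$Cw\le C\eta w^2/A_r(y)$ to $F_{-1}(\psi)$. The rest contributes at most
$(w^2+Cr^2)/A_r(y)$, where we used $f^2\le f$. Finally, $\psi(y)=1$.
\end{proof}

The kernel $e^{-|s-t|/\e}$ is positive definite. Hence
\[
[\xi]^2=\frac1{2\e}\iint e^{-|s-t|/\e}\xi(s)\xi(t)\,ds\,dt
\]
defines a norm, and $[\xi]\le\min\{\|\xi\|_{L^2},\e^{-1/2}\|\xi\|_{L^1}\}$.
Let $\xi_z(\pm s)=\dot\ell_z^\pm(s)$ for $0<s<s_0$, and $\xi_z=0$ elsewhere.
In the double integral $T_\infty(\T)$, the pairs $y<x$ in the same lift of
$U_z$ contribute $[\xi_z]^2$. All remaining pairs contribute $O(1)$, since
for them either $y$ stays away from $\cC$ or $S(y)-S(x)\ge s_0/2$. Splitting
$\xi_z$ at $|s|=\e$,
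\begin{equation}\label{Tup}
T_\infty(U_z)=[\xi_z]^2+O(1),\qquad
[\xi_z]\le N_z(\e)^{1/2}+C\tau_z^{1/2},\qquad
N_z(s):=\int_{|t|>s}\xi_z(t)^2dt .
\end{equation}

From now on assume Condition T. We have $N_z(0+)=\int_{U_z}dx/c$ and
$\dot\ell_z\le C\dot\ell_*$. So $\int dx/b=\infty$ if and only if
$N_*(0+)=\infty$. This forces $\gamma_*\le1/2$, because
$\dot\ell_*(s)\le s^{\gamma_*-1+o(1)}$. Cases (A)--(C) are therefore
exhaustive.

\subsection*{The linear terms}

\begin{lemma}\label{l:lin}
In cases (B) and (C), $\vartheta^{(p)}\I$ $\Gamma$-converges to
\eqref{linear} for $p<\mf r$.
\end{lemma}

\begin{proof}
Let $\theta=\vartheta^{(p)}=\tau_z\prec\tau_*$. As in Proposition
\ref{p:linear}, suppose that \eqref{gap} holds along a sequence. By Lemma
\ref{l:loc}, for small $\e$ we have $W\le-\delta/2$ on a fixed neighbourhood
$O$ of $\{\zeta_p=0\}$. By \eqref{pos},
$\int_\T\rho_W\le C\int_{O^c}\rho_W$. Each zero $z'\notin O$ satisfies
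$\dot\ell_{z'}\le C\dot\ell_z$. Hence, by \eqref{compare}, Lemma
\ref{l:trunc}, \eqref{Tup} and \eqref{mono},
\begin{equation}\label{contra}
T_w(\T)\le C\,T_\infty(O^c)\le C\,[1+\theta+N_z(2\e)] .
\end{equation}
We show that each term on the right is $o(T_w(\T))$.

First, $T_w(\T)\to\infty$ by Fatou's lemma. Second, around the zero $*$ the
function $S$ oscillates by $2\e$ on an interval of length
$\ell_*(\e)\succ w$. So $T_w(\T)\ge w\ell_*(\e)/(C\e)\succ\theta$.

Third, choose a side with $q_*^\pm>0$ and write $\ell=\ell_*^\pm$, so that
$\dot\ell_z=o(\dot\ell)$. Let $y$ be the point at distance $\ell(s)$ from $*$
on that side, with $\e\le s\le s_0/2$. By \eqref{mono}, to the right of $y$
the function $S$ needs a length at least $\e\dot\ell(2s)/C$ to drop by $\e$.
Both this length and $w$ are at least $\e\dot\ell_z(2s)/C$. Thus
$A_w(y)\ge\e\dot\ell_z(2s)/C$, and integration gives
\[
\int_{2\e}^{s_0}\dot\ell\,\dot\ell_z\,ds\le C\,T_w(\T).
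\]
Therefore $N_z(2\e)\le\eta T_w(\T)+C_\eta$ for every $\eta>0$. This
contradicts \eqref{contra}.
\end{proof}

\subsection*{The piecewise linear terms}

\begin{lemma}\label{l:ball}
In case (A) for all $p$, and in case (B) for $p=\mf r$, $\vartheta^{(p)}\I$
$\Gamma$-converges to \eqref{piece}.
\end{lemma}

\begin{proof}
Let $\theta=\vartheta^{(p)}$. We claim that
\begin{equation}\label{ball}
\pi_\e\to\nu,\qquad T_{\eta w}(\T)\sim T_\infty(\T)\quad
\text{for every }\eta>0 .
\end{equation}
Grant this. By Lemma \ref{l:trunc},
$\int_\T(\rho_0-\rho_{-1})=o(\int_\T\rho_0)$. Along any sequence satisfying
\eqref{gap}, \eqref{pos} and \eqref{compare} then give
$\Lambda_\e(V)\le\pi_\e(V)+o(1)$. On the other hand, $\Lambda_\e(V)$ is
always at least $\pi_\e(V)$ and $\Lambda_\e^0(V)$. So
\[
\Lambda_\e(V)\to\max\{\nu(V),\,\sup(V-\zeta_p)\},
\]
which is the Legendre transform of \eqref{piece}. It remains to prove
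\eqref{ball}.

\smallskip\noindent\emph{Case (A).} Let $X$ be the inverse function of $-S$.
Its derivative is $B$-periodic, so by the Schwarz inequality
\[
T_\infty(\T)=\int_0^\infty\frac{e^{-t/\e}}\e\int_0^BX'(s)X'(s+t)\,ds\,dt
\le\int_0^B(X')^2=\int_\T\frac{dx}c .
\]
By the lemmas of Fatou and Scheff\'e, both $A_{\eta w}/\e$ and $A_\infty/\e$
converge to $1/c$ in $L^1(\T)$.

\smallskip\noindent\emph{Case (B).} By \eqref{rv},
$[N_*(\e)-N_*(K\e)]/\tau_*$ converges to a positive multiple of $\log K$.
Hence $N_*(\e)\succ1+\tau_*$, and \eqref{Tup} gives
$T_\infty(U_z)\le N_z(\e)+o(N_*(\e))$.

For the reverse bound, consider a side $\ell=\ell_z^\pm$ with
$\ell\asymp\ell_*$; the others contribute $o(N_*(\e))$ to $N_z(\e)$. The
function $\dot\ell$ is regularly varying with index $-1/2$. Fix $R>1$. If $K$
is large, and $s_1$ and $\e$ are small, then for $K\e\le s\le s_1$ and
$|t|\le R\e$,
\[
\dot\ell(s+t)\ge(1-R^{-1})\dot\ell(s),\qquad
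|\ell(s+t)-\ell(s)|\le CRK^{-1/2}w\le\eta w .
\]
So $A_{\eta w}(z\pm\ell(s))\ge(1-R^{-1})(1-e^{-R})\,\e\dot\ell(s)$. The
ranges $[\e,K\e]$ and $[s_1,s_0]$ contribute $o(N_*(\e))$ to $N_z(\e)$.
Letting $R\to\infty$, we find that $T_{\eta w}(U_z)$ and $T_\infty(U_z)$ both
equal $N_z(\e)+o(N_*(\e))$. The limit of $N_z(\e)/(a(z)N_*(\e))$ is
proportional to $t_z[(q_z^-)^2+(q_z^+)^2]$. Since $T_\infty$ is bounded away
from $\cC$, \eqref{ball} follows.
\end{proof}

\subsection*{The renewal term}

\begin{lemma}\label{l:ren}
In case (C), $\tau_*\I$ $\Gamma$-converges to \eqref{renewal}. This
functional has domain $\sP(\cC_*)$ and a unique zero.
\end{lemma}

\begin{proof}
Let $\theta=\tau_*$, which tends to infinity. Integrating \eqref{eigen} from
$-\infty$,
\begin{equation}\label{uprime}
u'(x)=-\int k_\e(y,x)W(y)u(y)\,dy,\qquad
k_\e(y,x)=\frac{e^{[S(x)-S(y)]/\e}}{w^2a(y)}\mathbf 1\{y<x\}.
\end{equation}

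\smallskip\noindent\emph{Step 1: the kernel.} Since $\gamma_*<1/2$,
Karamata's theorem on integrals \cite[Section 1.5]{BGT} gives
$\int_s^{s_0}\ell_*(t)^2t^{-2}dt\sim\ell_*(s)^2/[(1-2\gamma_*)s]$. By
\eqref{mono}, $\limsup N_z(K\e)/\theta\le CK^{2\gamma_*-1}$ for all $z$, and
$N_z(\e)=o(\theta)$ if $z\notin\cC_*$. By \eqref{Tup} and the discussion
before it, the mass of $k_\e$ per period is bounded. It is $o(1)$ outside the
squares $U_z\times U_z$, $z\in\cC_*$.

Fix $z\in\cC_*$, and let $\xi_z^K=\xi_z\mathbf 1_{[-K\e,K\e]}$. The pairs in
$U_z\times U_z$ with $|S-S(z)|>K\e$ in some coordinate have mass at most
\[
C\theta^{-1}([\xi_z]^2-[\xi_z^K]^2)
\le C\theta^{-1}[\xi_z]\,N_z(K\e)^{1/2}\le CK^{\gamma_*-1/2}+o(1).
\]
On the remaining pairs, rescale by $\ell_z(\e)$ and use dominated
convergence. We conclude that the rescaled restriction of $k_\e\,dy\,dx$ to
$U_z\times U_z$ converges in total variation to $t_zk_z\,dy\,dx$, where
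\[
k_z(y,x)=e^{S_z(x)-S_z(y)}\mathbf 1\{y<x,\ x,y\in D_z\}\in L^1(\R^2).
\]

\smallskip\noindent\emph{Step 2: the limiting equation.} Let
$H_zf(x)=\iint_{x'<x}k_z(y,x')f(y)\,dy\,dx'$. On bounded functions,
$\|H_z^n\|\le\|k_z\|_{L^1}^n/n!$. Hence $1+\lambda H_z$ is invertible for all
$\lambda$. The function $v_\lambda=(1+\lambda H_z)^{-1}1$ tends to $1$ at the
left end of $D_z$ and to $\Delta_z(\lambda)$ at the right end, and $\Delta_z$
is entire. On $D_z$ we have
$(e^{-S_z}v_\lambda')'=-\lambda e^{-S_z}v_\lambda$. By uniqueness for this
equation, $v_\lambda\ge0$ implies $v_\lambda>0$ in $D_z$. If
$\inf v_\lambda>0$ and $\lambda'<\lambda$, the identity
\[
e^{-S_z}(v_{\lambda'}'v_\lambda-v_{\lambda'}v_\lambda')(x)
=(\lambda-\lambda')\int_{\inf D_z}^xv_\lambda v_{\lambda'}e^{-S_z}
\]
shows that $v_{\lambda'}/v_\lambda$ increases strictly from $1$. Thus
$\{\lambda:\inf v_\lambda>0\}$ is an open interval containing $(-\infty,0]$,
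on which $\Delta_z$ is positive and strictly decreasing. At a finite endpoint
$\Delta_z$ must vanish. So the interval is $(-\infty,\bar\lambda_z)$.

\smallskip\noindent\emph{Step 3: the eigenvalue.} Normalize $\max u=1$. Pass
to a subsequence along which $\Lambda_\e(V)\to\Lambda$ and the value of $u$
at the left end of $U_z$ tends to some $\alpha_z$, for each $z\in\cC_*$. Put
$\lambda_z=t_z(V(z)-\Lambda)$. Let $\widehat u$ be the rescaled restriction
of $u$ to $U_z$, extended by constants. By \eqref{uprime} and Step 1,
$(1+\lambda_zH_z)\widehat u\to\alpha_z$ uniformly. Hence
$\widehat u\to\alpha_zv_{\lambda_z}$ uniformly. The variation of $u$ outside
these arcs is $o(1)$. So $\alpha_{z'}=\alpha_z\Delta_z(\lambda_z)$, where
$z'$ follows $z$ in the cyclic order of $\cC_*$.

If one $\alpha_z$ vanished, all would, contradicting $\max u=1$. Therefore
$\alpha_z>0$, $\Delta_z(\lambda_z)>0$ and $v_{\lambda_z}\ge0$. By Step 2,
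\begin{equation}\label{root}
t_z(V(z)-\Lambda)<\bar\lambda_z,\qquad
\prod_{z\in\cC_*}\Delta_z\big(t_z(V(z)-\Lambda)\big)=1,
\end{equation}
and these conditions determine $\Lambda$. So $\Lambda_\e(V)$ converges to the
unique solution $\Lambda(V)$ of \eqref{root}. Its Legendre transform is
$\sup\{\mu(V):\Lambda(V)=0\}$, which is \eqref{renewal}. This is finite on
$\sP(\cC_*)$, because $\Lambda(V)\ge\sup(V-\zeta_{\mf r})$. Finally,
$\Delta_z'(0)<0$, so $\Lambda$ is differentiable at $0$ by the implicit
function theorem. The zeros of \eqref{renewal} are the subgradients of
$\Lambda$ at $0$. Hence there is exactly one.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:iff}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:first} gives the first term and condition (4). By
\eqref{zetap},
\[
\{\zeta_1<\infty\}=\cC,\qquad\{\zeta_p=0\}=\{\zeta_{p+1}<\infty\},\qquad
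\{\zeta_{\mf r}=0\}=\cM .
\]
If $b$ takes both signs, the theorem follows from Lemma \ref{l:rate} and
Propositions \ref{p:linear} and \ref{p:meta}. If $b>0$, then $\J^{(-1)}$ has
a unique zero. In the remaining cases $\mf q=0$, and the limits are given by
Lemmata \ref{l:lin}--\ref{l:ren}. In case (A), the domain of $\K^{(p)}$ is
the convex hull of $\nu$ and $\sP(\{\zeta_p<\infty\})$. Its zero set is the
convex hull of $\nu$ and $\sP(\{\zeta_p=0\})$. In cases (B) and (C), the last
functional has domain $\sP(\cC_*)$ and a unique zero. Conditions (3) and (5)
follow.
\end{proof}

\begin{lemma}\label{l:nec}
If $\I$ has a full $\Gamma$-expansion along some sequence, then $b$ vanishes
on no arc and changes sign finitely many times.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\alpha^{(p)}/\e$, $\e\alpha^{(p)}$ and
$\e\log\alpha^{(p)}$ have limits, possibly infinite. Since
$\J^{(-1)}\not\equiv0$, condition (4) gives $\alpha^{(0)}=O(\e)$.

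Suppose that $b=0$ on an open arc $U$, and let $x\in U$. Every subarc has
$\lambda_\e=O(\e)$. So $J_p(\delta_x)=0$ if $\alpha^{(p)}\prec1/\e$, by
\eqref{IQ} and lower semicontinuity. For the other indices,
$J_p(\delta_x)=\infty$: test with $e^G$, where $G\in C_c^\infty(U)$,
$G'(x)=0$, and $-G''(x)$ is arbitrarily large. The first index is of the
first kind. By (5), the last is not. This contradicts (3).

Suppose that $b$ changes sign infinitely often. Then there are arbitrarily
many arcs as in \eqref{well} with disjoint closures. Let $p$ be the last
index with $\lim\e\log\alpha^{(p)}\le0$. By \eqref{IQ} and \eqref{well}, each
of these closures carries a zero of $J_p$. The zero set of $J_p$ is thus
infinite-dimensional, and $p<n$. For some $h>0$ we eventually have
$\alpha^{(p+1)}\ge e^{2h/\e}$. Choose a finite set $M$ such that $S$
oscillates by at most $h$ between consecutive points. Then
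$\cT(M)\le C\e^{-1}e^{h/\e}\prec\alpha^{(p+1)}$. Along a further subsequence,
Lemma \ref{l:chain}(a) shows that the domain of $J_{p+1}$ lies in the convex
hull of finitely many measures. This contradicts (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $b\equiv0$, then $\I=\e\mathscr I_1$. This is a one-term expansion, since
$\mathscr I_1$ has a dense domain and a unique zero. An analytic
$b\not\equiv0$ satisfies Condition T.

Let $a,b$ be definable and $b\not\equiv0$. Then $\cC$ is finite or contains
an arc. In the second case, apply Lemma \ref{l:nec}. In the first, we use
Speissegger's theorem \cite{Sp}: antiderivatives of continuous definable
functions are definable in a larger o-minimal structure. All the functions in
Condition T are then definable. They are therefore monotone near $0$
\cite[Chapter 3]{vdD}, and Condition T holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
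Assume (i) and (ii). By (ii), $b$ vanishes on no arc, so small arcs around a
point outside $\cM$ are hills. Discard the unused lengths. The others satisfy
$w^{(p)}\succ\e$, because $d_\e(U)\succ\e$ if $U$ meets $\cC$. Pass to a
subsequence and replace comparable lengths by their minimum, so that
$w^{(1)}\prec w^{(2)}\prec\cdots$. We may also assume that the limits
\eqref{limits} exist and that \eqref{zeta} holds for each
$\theta=(w^{(p)})^2/\e$.

By Proposition \ref{p:linear}, the limit at this time-scale is
$\int\zeta\,d\mu$. By \eqref{two}, $\zeta$ is infinite off $\cC$ and at the
zeros of index less than $p$. It takes values in $(0,C]$ at the zeros of
index $p$, and vanishes at the other zeros. These terms, with those of
Propositions \ref{p:first} and \ref{p:meta}, form a full expansion.

Conversely, consider a full expansion, and pass to a subsequence as in Lemma
\ref{l:nec}. That lemma gives (i) and $d_\e(\T)\to0$. Fix
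$x\in\cC\setminus\cM$. If $\alpha^{(p)}=O(\e)$, then $J_p(\delta_x)=0$. If
$\lim\e\alpha^{(p)}>0$, then $J_p(\delta_x)=\infty$. Indeed, by Proposition
\ref{p:linear} and \eqref{two}, this already holds at a time-scale with
$d_\e(\T)\prec w\prec1$. If $\alpha^{(n)}\prec1/\e$, then $J_n$ vanishes at
$\delta_m$ for $m\in\cM$. In either case $J_n(\delta_x)>0$, by (5).

Let $p$ be the first index with $J_p(\delta_x)>0$. Then $p>0$, and
$J_p(\delta_x)<\infty$ by (3). Hence $\e\prec\alpha^{(p)}\prec1/\e$. Along a
subsequence independent of $x$, \eqref{zeta} holds at all such time-scales,
and $J_p=\int\zeta\,d\mu$. By (3), the domain of $J_p$ is closed. So $\zeta$
is bounded on $\{\zeta<\infty\}$; otherwise a countable convex combination
of Dirac masses from the domain would have infinite cost. Thus
$0<\zeta(x)\le C$, with $C$ independent of $x$. By \eqref{two}, (ii) holds
with $w^{(p)}$ a small multiple of $(\e\alpha^{(p)})^{1/2}$.

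Finally, let $\cC$ be finite. If $z\in U\subset U_z$, then
$d_\e(U)=d_\e(U_z)$ for small $\e$. So (ii) holds with the lengths
$d_\e(U_z)$.
\end{proof}

\section{Proof of Proposition \ref{p:counter}}\label{s:ex}

\subsection*{Oscillating weights}
The first example uses non-convergence of Gibbs measures at zero temperature,
a phenomenon known from \cite{ER}. Let $\phi(t)=t(2+\sin\log t)$, so that
$t\le\phi\le3t$ and $\phi'\ge2-\sqrt2$. Choose a smooth periodic potential
with four critical points and two global minima $z_1,z_2$, near which
\[
S(z_1+x)-\min S=e^{-1/x^2},\qquad S(z_2+x)-\min S=e^{-1/\phi(|x|)^2}.
\]
This is possible because the derivatives of $\phi$ grow at most polynomially
in $1/t$. With $L(s)=(\log1/s)^{-1/2}$, we have $\ell_{z_1}=2L$ and
$\ell_{z_2}=2\phi^{-1}(L)$. Both vary slowly. By \eqref{kar}, the Gibbs
measure $\pi_\e\propto e^{-S/\e}dx$ satisfies
\[
\pi_\e(U_{z_1})/\pi_\e(U_{z_2})\sim L(\e)/\phi^{-1}(L(\e)),
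\]
which oscillates between $1$ and $3$. As $\I(\pi_\e)=0$, each limit point of
$\pi_\e$ is a zero of every $\Gamma$-limit. So (5) cannot hold. This proves
(a).

\subsection*{A continuum of time-scales}
Starting from $h_0=1$ and $L_1=1/10$, define
\[
h_n=L_n^2h_{n-1},\qquad l_n=2L_n/h_n,\qquad\e_n=e^{-l_n},\qquad L_{n+1}=\e_n .
\]
Then $l_n\to\infty$, $1/h_n\le l_n^2$ and $1/h_{n-1}=o(l_n)$. Let $b(x)=|x|$
near $0$. Let $b=h_n$ where $2L_{n+1}\le|x-1/2|\le L_n$, with affine
interpolation between these plateaus, and $b(1/2)=0$. Elsewhere, let $b$ be
positive and Lipschitz. Then
$\int_{U_{1/2}}dx/(b\vee h_n)\sim l_n$.

Write $\e=\e_n$. For $0<\beta<1/2$, put
\[
\theta_\beta=\e^{1-2\beta},\qquad w=\e^{1-\beta},\qquad
\nu_\beta=\frac{2\beta\,\delta_0+\delta_{1/2}}{2\beta+1}.
\]
We claim that $\theta_\beta\I$ $\Gamma$-converges to the functional equal to
$0$ on the segment $[\delta_0,\nu_\beta]$ and to $\infty$ elsewhere. By Lemma
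\ref{l:dual}, this amounts to $\Lambda_\e(V)\to\max\{V(0),\nu_\beta(V)\}$.

Near $0$, $d_\e\asymp\sqrt\e\succ w$. Near $1/2$, $d_\e\le C\e/h_n\prec w$.
So $\Lambda_\e^0(V)\to V(0)$, by \eqref{two} and Lemma \ref{l:loc}. Let
$\tilde b$ be $b\vee\e^\beta$ on $U_0$, $b\vee h_n$ on $U_{1/2}$, and $b$
elsewhere. The probability measures $\mu_\e=j\,dx/\tilde b$ converge to
$\nu_\beta$, and $j\asymp1/l_n$. By \eqref{upper},
\[
\e\I(\mu_\e)\le j\int_\T\Big(\tilde b-b+\e^2\frac{(\tilde b')^2}{\tilde b^3}\Big)
\le Cj\,\e^{2\beta}.
\]
Thus $\theta_\beta\I(\mu_\e)\to0$, which gives the lower bound on
$\Lambda_\e(V)$.

For the upper bound, suppose that \eqref{gap} holds along a subsequence, and
fix $\eta>0$. On $U_{1/2}$, replacing $b$ by $b\vee h_n$ changes $S$ by
$o(\e)$. So $T_\infty(U_{1/2})\le(1+o(1))l_n$, by the bound
$[\xi]\le\|\xi\|_{L^2}$. The two plateaus of height $h_n$ alone give
$T_{\eta w}(U_{1/2})\ge(1-o(1))l_n$. On $U_0$, a direct computation gives
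$A_{\eta w}(y)\sim A_\infty(y)\sim\e/|y|$, uniformly for
$|y|\ge\e^\beta\sqrt{l_n}$. For smaller $|y|$ we have $\rho_W\le Cw$, by
\eqref{compare} and \eqref{rhoup}; this region has $\rho_W$-mass
$O(\e\sqrt{l_n})$. Lemma \ref{l:trunc} and \eqref{compare} now yield
\[
\frac{\rho_W(y)\,dy}{\e\,l_n}\to2\beta\,\delta_0+\delta_{1/2}.
\]
By \eqref{pos}, $\Lambda_\e(V)\le\nu_\beta(V)+o(1)$. The claim follows.

Suppose that a full expansion exists along a subsequence. After a further
extraction, the ratios $\log\alpha^{(p)}/\log\e$ converge in
$[-\infty,\infty]$. We can then choose $\beta<\beta'$ such that each $p$
satisfies $\alpha^{(p)}\prec\theta_\beta$ or
$\alpha^{(p)}\succ\theta_{\beta'}$. In the first case $J_p$ vanishes on
$[\delta_0,\nu_\beta]$. In the second, $J_p(\nu_\beta)=\infty$, since
$\nu_\beta\notin[\delta_0,\nu_{\beta'}]$. By (4), the first index is of the
first kind. By (5), the last is not. This contradicts (3), and proves (b).
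\qed

\end{document}
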